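# Distance-uniform prediction of optical soliton dynamics in optical fiber via a trace-constrained PINN

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongly-constrained physics-informed neural network (SCPINN) was found numerically to predict fiber solitons 5–11 times more accurately than the PINN, but it carries no error guarantee. We propose a trace-constrained network (TCPINN). Its second subnet enters the governing equation, and it fits the field and two derivatives at the edges of the time window. We prove that, once the loss is below a fixed threshold, the $L^2$ error at every distance is at most $C\sqrt{\mathrm{Loss}}$, with $C$ independent of the network and of the propagation distance. The result covers bright and dark picosecond solitons, femtosecond soliton molecules and all other bounded smooth pulses of the non-integrable equation with third-order dispersion. With third-order dispersion, no such bound exists for the PINN or for either version of the SCPINN: their losses can tend to zero while the output error takes any prescribed value. All results are analytical.

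## 1. Introduction

A picosecond pulse in a single-mode fiber becomes a bright or dark soliton when group-velocity dispersion (GVD) is balanced by self-phase modulation (SPM). Femtosecond pulses also experience third-order dispersion (TOD), self-steepening (SS) and self-frequency shift (SFS). They obey a higher-order nonlinear Schrödinger equation (HNLSE) [1], which is integrable only for special coefficients and must usually be solved approximately.

The physics-informed neural network (PINN) [2] does this by minimizing the residual of the equation and the misfit of initial and boundary data. Fang et al. [3] added a subnet for a derivative of the field. Their SCPINN was 5–11 times more accurate than the PINN, with relative errors up to 1.62%, and the design has since been applied to further equations [4]. These are numerical findings over short distances. They do not say whether a small loss implies a small error, or how the error grows along the fiber.

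Rigorous estimates exist for related equations. Bai et al. [5] treated the KdV–Kawahara equation on an interval. Their bound contains derivative norms of the trained network and the fourth root of the boundary loss, and it grows exponentially with the evolution variable. Alejo et al. [6] and Freire et al. [7] treated the NLS and generalized KdV equations on the line, over a fixed evolution interval and under assumed bounds on the network. Hillebrecht and Unger [8] obtained certificates for linear equations from semigroup bounds. We know of no estimate for the full HNLSE on a finite window, and none for the SCPINN.

This paper makes three contributions. (I) We construct a two-subnet loss that controls the error at the optimal square-root rate, uniformly in the network and in the distance. Neither integrability nor stability of the pulse is assumed. (II) We show that the network can be trained segment by segment without accumulating error, so the number of parameters is linear in the distance. (III) We prove that the PINN and both SCPINNs lack such a guarantee when TOD is present.

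Several ingredients are borrowed. The two-subnet design comes from [3], auxiliary outputs are placed in the residual as in the mixed residual method [9], and sequential training appears in [10]. The proofs use Kato's smoothing identity [11] and a Carleman estimate with linear weight in the spirit of [12]. Boundary observability of third-order equations goes back to Rosier [13]; see [14,15] for the HNLSE. Mishra and Molinaro [16] used observability to analyze PINNs for data assimilation.

## 2. Physical model and TCPINN method

The envelope $Q(z,t)$ at distance $z$ and delay time $t$ satisfies

$$iQ_z+\lambda_1Q_{tt}+\lambda_2|Q|^2Q+i\left[\lambda_3Q_{ttt}+\lambda_4(|Q|^2Q)_t+\lambda_5Q(|Q|^2)_t\right]=0,\tag{1}$$

where $\lambda_1,\dots,\lambda_5$ measure GVD, SPM, TOD, SS and SFS. We write this as $\mathcal LQ+\mathcal N(Q)=0$, with

$$\mathcal L=\partial_z-i\lambda_1\partial_t^2+\lambda_3\partial_t^3,\qquad \mathcal N(u)=-i\lambda_2|u|^2u+\lambda_4(|u|^2u)_t+\lambda_5u(|u|^2)_t.\tag{2}$$

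The coefficients $\lambda_1,\lambda_3$ are real. The others may be complex, which allows the dissipative Raman term. We consider two cases.

- **Case F (femtosecond):** $\lambda_3\ne0$. In the proofs we take $\lambda_3=1$. This is achieved by reflecting $t$ if necessary and rescaling $z$, and changes only the constants.
- **Case P (picosecond):** $\lambda_3=\lambda_4=\lambda_5=0$ and $\lambda_1\neq0$.

The time window is $I=(0,L)$ with $L\ge1$, and $\|\cdot\|$ is the norm of $L^2(I)$. The target $Q$ is any smooth solution on $[0,Z]\times\bar I$ with $|Q|+|Q_t|\le M$. For the bright soliton, dark soliton and soliton molecules of [3], $M$ is independent of $Z$. As in [3], the input pulse and the values of $Q$ and its derivatives at the window edges are given data.

Subnet-1 outputs $U\approx Q$, and subnet-2 outputs $W\approx Q_{tt}$. Both may be arbitrary smooth functions. The residuals are

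$$f=U_z-i\lambda_1W+\lambda_3W_t+\mathcal N(U),\qquad g=W-U_{tt},\tag{3}$$

so no third derivative of a network is needed. The edge misfit and the loss per unit distance are

$$b(z)=\sum_{t=0,L}\left(|U-Q|^2+|U_t-Q_t|^2+|W-Q_{tt}|^2\right),\qquad \rho(z)=\|f\|^2+\|g\|^2+b(z).\tag{4}$$

With $e=U-Q$ and $E(z)=\|e(z)\|^2$, the TCPINN loss is

$$\mathrm{Loss}=E(0)+\max_{j\in\mathbb Z}\int_{[j,j+1]\cap[0,Z]}\rho\,dz.\tag{5}$$

We work with integrals throughout, and fixed positive weights on the terms would change only the constants. The relative error of the complex field is

$$L_2=\left(\int_0^ZE\,dz\Big/\int_0^Z\|Q\|^2dz\right)^{1/2}.\tag{6}$$

## 3. Results and analysis

**Theorem 1.** (a) In cases F and P there are $\varepsilon_0,\sigma,C>0$, depending only on the $\lambda_j$, $M$ and $L$, such that every pair $(U,W)$ with $\mathrm{Loss}\le\varepsilon_0$ satisfies

$$E(z)\le Ce^{-\sigma z}E(0)+C\int_0^ze^{-\sigma(z-s)}\rho(s)\,ds,\qquad 0\le z\le Z.\tag{7}$$

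In particular, $\sup_z\|U-Q\|\le C'\sqrt{\mathrm{Loss}}$ with $C'$ independent of $Z$.

(b) In case F with $2\lambda_4+\lambda_5$ real, there are $c,C,K>0$, depending only on the $\lambda_j$ and $M$, with the following property. If $\Gamma_L=E(0)+L\int_0^Z\rho\le cL^{-2}e^{-KZ}$, then $\sup_zE\le Ce^{KZ}\Gamma_L$.

By part (a), $L_2\le C'(\mathrm{Loss}/\bar P)^{1/2}$, where $\bar P=Z^{-1}\int_0^Z\|Q\|^2dz$. The pulse energy and the $L^2$ spectrum on the window also have errors $O(\sqrt{\mathrm{Loss}})$ at every distance. The square root is optimal: for a fixed test function $\psi\neq0$, the pair $U=Q+\varepsilon\psi$, $W=U_{tt}$ has loss $O(\varepsilon^2)$ and error of order $\varepsilon$.

To prove the theorem, put $\omega=W-Q_{tt}=e_{tt}+g$. Then

$$e_z+\lambda_3\omega_t-i\lambda_1\omega+D_1+D_2=f,\tag{8}$$

where $D_1+D_2=\mathcal N(Q+e)-\mathcal N(Q)$. The linear part is

$$D_1=(p_1e+p_2\bar e)_t+q_1e+q_2\bar e,\qquad p_1=(2\lambda_4+\lambda_5)|Q|^2,\quad p_2=(\lambda_4+\lambda_5)Q^2.\tag{9}$$

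Here $p_j$, $\partial_tp_j$ and $q_j$ are bounded in terms of $M$ and the coefficients. The remainder satisfies $|D_2|\le C(|e|+|e|^2)(|e|+|e_t|)$ in case F. In case P we have $p_1=p_2=0$ and $|D_2|\le C(|e|^2+|e|^3)$.

We set $(n,q)=(3,1)$ in case F and $(n,q)=(2,4/3)$ in case P. Constants in this section never depend on $U$, $W$ or $Z$.

### 3.1. Controlling the error over a bounded distance

**Lemma 1.** There are $K\ge1$ and $C$, and for each $h\geq1$ there are $\varepsilon(h),C(h)>0$, with the following property. Let $J=[a,a']\subset[0,Z]$ have length at most $h$, and let $\Gamma=E(a)+\int_J\rho\le\varepsilon(h)$. Then

$$E(z)\le Ce^{K(z-s)}\Big(E(s)+\int_s^z\rho\Big)\quad(a\le s\le z\le a'),\qquad \|D_2\|_{L^q(J\times I)}\le C(h)\Gamma.\tag{10}$$

*Proof in case F.* Let $w=1+t/L$, $E_w=\int_Iw|e|^2dt$ and $H^2=E+\|e_t\|^2$. Then $E\le E_w\le2E$ and $\|e\|_\infty^2\le3\|e\|H$. In the following computation all constants are independent of $L$.

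Multiply (8) by $2w\bar e$, integrate over $I$ and take real parts. Integration by parts gives

$$-2\,\mathrm{Re}\!\int w\bar e\,\omega_t=-2\,\mathrm{Re}[w\bar e\omega]_0^L+2\,\mathrm{Re}\!\int\Big(w\bar e_t+\frac{\bar e}{L}\Big)(e_{tt}+g)=-\frac3L\|e_t\|^2+O(b+\|g\|H).$$

The other terms contribute as follows.

- The GVD term gives $O(b+\|e\|H/L+\|e\|\|g\|)$, because $i\lambda_1\int w|e_t|^2$ is imaginary.
- The term $f$ gives $O(\|e\|\|f\|)$.
- The term $D_1$ gives $O(\|e\|H)$. If $p_1$ is real, this improves to $O(b+E)$: write $2\,\mathrm{Re}(\bar ee_t)=(|e|^2)_t$ and $2\bar e\bar e_t=(\bar e^2)_t$, and integrate by parts.
- For $\|e\|\le1$, the term $D_2$ gives at most $C(\|e\|_\infty+\|e\|_\infty^2)\|e\|H\le C\|e\|H^2$.

By Young's inequality, as long as $E\le cL^{-2}$,

$$E_w'+H^2/L\le KE_w+CL\rho.\tag{11}$$

Here $K\ge1$, and $K$ is independent of $L$ when $2\lambda_4+\lambda_5$ is real.

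If $\Gamma$ is small, Gronwall's inequality and continuity show that $E\le cL^{-2}$ persists on $J$. This gives the first bound in (10), and also $\int_JH^2dz\le C(h)\Gamma$. Since

$$\|D_2\|_{L^1(I)}\le C(1+\|e\|_\infty)\|e\|H\le CH^2,$$

the second bound follows. The same argument on $[0,Z]$, keeping the factors of $L$ in (11), proves Theorem 1(b).

*Proof in case P.* Now $e_z-i\lambda_1e_{tt}=F$ with $F=f+i\lambda_1g-D_1-D_2$. Let $S(z)$ be the Schrödinger group on $I$ with Neumann conditions. Expanding in cosines gives

$$e(z)=S(z-s)e(s)+\int_s^zS(z-z')\big[F+i\lambda_1e_t(z',L)\delta_L-i\lambda_1e_t(z',0)\delta_0\big]dz'.$$

Let $J'=[s,s']$ have length at most 1. We use two bounds for $S$.

- Zygmund's inequality [17], $\|\sum a_je^{i(jx+j^2y)}\|_{L^4(\mathbb T^2)}\le C\|a\|_{\ell^2}$, gives $\|S(\cdot)u\|_{L^4(J'\times I)}\le C\|u\|$.
- The frequencies $\lambda_1(j\pi/L)^2$, $j\ge0$, are distinct integer multiples of one number. Hence Parseval's identity in $z$ gives $\|S(\cdot)u\|_{L^2(J'\times\partial I)}\le C\|u\|$.

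The duals of these bounds control the Duhamel integral in $L^\infty_zL^2_t$. They control it in $L^4(J'\times I)$ by the Christ–Kiselev lemma [18], which says that an integral operator bounded from $L^{r}$ to $L^{r'}$ with $r<r'$ has a bounded retarded part. We apply it with $r=4/3$ or $2$ and $r'=4$, first to finitely many cosine modes and then in the limit.

Thus $Y=\sup_{J'}\|e\|+\|e\|_{L^4(J'\times I)}$ satisfies

$$Y\le C\big(\|e(s)\|+\|e_t\|_{L^2(J'\times\partial I)}+\|F\|_{L^{4/3}}\big)\le C\Big[\Big(E(s)+\int_{J'}\rho\Big)^{1/2}+|J'|^{3/4}Y+Y^2+Y^3\Big].\tag{12}$$

For $|J'|$ below a fixed length, the term linear in $Y$ is absorbed. Continuity in $s'$ then gives $Y^2\le C(E(s)+\int_{J'}\rho)$ whenever the right side is small. Iterating over consecutive intervals proves the first bound in (10). The second follows from $\|D_2\|_{L^{4/3}(J'\times I)}\le C(Y^2+Y^3)$. ∎

### 3.2. Removing the growth along the fiber

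Lemma 1 still allows exponential growth. We now show that a persistent error must be visible at the window edges. Put $\Pi_\tau(r)=\lambda_3r^3-i\lambda_1r^2+i\tau$, a polynomial of degree $n$.

**Lemma 2.** There are $\mu_0\ge1$ and $C$ such that, for all $\mu\ge\mu_0$ and $\tau\in\mathbb R$, the operator $\Pi_\tau(\partial_t)$ has a fundamental solution $G$ with

$$|G^{(j)}(t)|\le CR^{\,j+1-n}e^{\mu t},\qquad R=\mu+|\tau|^{1/n},\quad 0\le j\le n-1,\quad t\neq0.\tag{13}$$

*Proof.* Fix a small $c_0>0$, and then take $\mu_0$ large.

If $|\tau|^{1/n}\le c_0\mu$, then $|\Pi_\tau(r)|\ge c|r|^n$ for $|r|\ge\mu$. Hence

$$G(t)=\frac{1_{t>0}}{2\pi i}\oint_{|r|=\mu}\frac{e^{rt}}{\Pi_\tau(r)}\,dr$$

is the causal fundamental solution, and (13) follows by estimating the integrand.

Otherwise $|\tau|$ is large. The substitution $r=|\tau|^{1/n}\zeta$ shows that the roots $r_k$ are simple, with $|r_k|\le C|\tau|^{1/n}$ and $|\Pi_\tau'(r_k)|\ge c|\tau|^{(n-1)/n}$. Take

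$$G(t)=1_{t>0}\sum_{\mathrm{Re}\,r_k\le\mu}\frac{e^{r_kt}}{\Pi_\tau'(r_k)}-1_{t<0}\sum_{\mathrm{Re}\,r_k>\mu}\frac{e^{r_kt}}{\Pi_\tau'(r_k)}.$$

This differs from the causal fundamental solution by a homogeneous solution. Each exponential is at most $e^{\mu t}$ in modulus where it appears, which gives (13). ∎

**Lemma 3.** There are an integer $h$ and constants $C_1\ge1$, $\varepsilon_1\in(0,\varepsilon(h)]$ with the following property. If $J=[a,a+h]\subset[0,Z]$, $P=\int_J\rho$ and $\Gamma=E(a)+P\le\varepsilon_1$, then

$$E(a+h)\le\tfrac1{16}E(a)+C_1P.\tag{14}$$

*Proof.* Write $h=2\ell$, with an integer $\ell\ge2$ to be chosen. Put $z_c=a+\ell$, $\gamma=2K$ and

$$\chi(z)=\big(e^{-\gamma|z-z_c|}-e^{-\gamma\ell}\big)_+.$$

Then $\chi$ is supported in $J$, and $|\chi'|\le\gamma(\chi+e^{-\gamma\ell})$ there.

Let $v=\chi e$, extended by zero outside $J\times I$. In case F we have

$$\partial_t(1_Ie_{tt})=1_I\omega_t-\partial_t(1_Ig)+\omega(z,0)\delta_0-\omega(z,L)\delta_L,$$

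so the edge values of $g$ never occur. In both cases, (8) and (9) give the identity of distributions

$$\mathcal Lv=1_I(F_0-\chi D_2)+\partial_t(1_IF_1)+\sum_{t_*=0,L}\ \sum_{j=0}^{n-1}B_{j,t_*}(z)\,\delta_{t_*}^{(j)}.\tag{15}$$

Here $|B_{j,t_*}|^2\le C\chi^2b$, and

$$F_0=\chi'e+\chi(f+i\lambda_1g-q_1e-q_2\bar e),\qquad F_1=-\chi(\lambda_3g+p_1e+p_2\bar e).$$

Note that $F_1=0$ in case P.

Take the Fourier transform in $z$, with dual variable $\tau$. Since $\hat v$ has compact support in $t$, we have $\hat v=G*\Pi_\tau(\partial_t)\hat v$. For $t\in I$, Lemma 2 gives

$$e^{-\mu t}|\hat v(\tau,t)|\le\frac C\mu\int_Ie^{-\mu t'}\big(|\hat F_0|+|\hat F_1|\big)dt'+CR^{1-n}\int_I|\widehat{\chi D_2}|\,dt'+C\sum|\hat B_{j,t_*}|.\tag{16}$$

The function $R^{1-n}$ belongs to $L^2_\tau$ for $n=3$ and to $L^4_\tau$ for $n=2$. By the Hölder and Hausdorff–Young inequalities, $\|R^{1-n}\hat u\|_{L^2_\tau}\le C\|u\|_{L^q_z}$.

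Let $X=\|e^{-\mu t}v\|_{L^2}$. Taking the $L^2$ norm of (16), and using the Minkowski and Plancherel inequalities, we obtain

$$X\le\frac{C}{\mu}\Big(X+e^{-\gamma\ell}\|e\|_{L^2(J\times I)}+P^{1/2}\Big)+C\big(\|D_2\|_{L^q(J\times I)}+P^{1/2}\big).$$

The constant $C$ is independent of $\mu$ and $\ell$. Fix $\mu\ge\max(\mu_0,2C)$ and absorb the term in $X$. On $[z_c-1,z_c]$ we have $\chi\ge e^{-\gamma}-e^{-2\gamma}$. Therefore, with a constant independent of $\ell$,

$$\int_{z_c-1}^{z_c}E\,dz\le C\Big(e^{-4K\ell}\int_JE\,dz+P+\|D_2\|^2_{L^q(J\times I)}\Big).\tag{17}$$

For $\Gamma\le\varepsilon(h)$, Lemma 1 gives

$$\int_JE\le Ce^{2K\ell}\Gamma,\qquad E(a+h)\le Ce^{K\ell}\Big(\int_{z_c-1}^{z_c}E+P\Big),\qquad\|D_2\|_{L^q}\le C(h)\Gamma.$$

Combining these with (17),

$$E(a+h)\le Ce^{-K\ell}\Gamma+C'(\ell)\,(P+\Gamma^2).$$

Choose $\ell$ with $Ce^{-K\ell}\le1/32$, and then $\varepsilon_1\le\varepsilon(h)$ with $C'(\ell)\varepsilon_1\le1/32$. This proves (14). ∎

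*Proof of Theorem 1(a).* Take $\varepsilon_0=\varepsilon_1/(1+h+2C_1h)$. On each segment $[jh,(j+1)h]$, the integral $P_j$ of $\rho$ is at most $h\varepsilon_0$. By induction, Lemma 3 applies on every full segment and $E(jh)\le(1+2C_1h)\varepsilon_0$. Iterating (14) gives

$$E(jh)\le16^{-j}E(0)+C_1\sum_{i<j}16^{-(j-1-i)}P_i.$$

Lemma 1 on $[jh,z]$ now yields (7) with $\sigma=h^{-1}\ln16$. ∎

### 3.3. Predicting long-distance transmission segment by segment

We now use a separate pair $(U_j,W_j)$ on each segment $J_j=[jh,(j+1)h]$. The pairs are trained in order, with the losses

$$\mathrm{Loss}^{(j)}=\kappa\,\|U_j(jh)-U_{j-1}(jh)\|^2+\int_{J_j}\rho\,dz,\qquad\kappa=\frac1{16C_1},\tag{18}$$

where $U_{-1}(0)=Q(0)$. No interior value of $Q$ is used after $z=0$.

**Theorem 2.** In case F or P, let $Q$ have bounded derivatives up to order four on $[0,\infty)\times\bar I$. For every sufficiently small $\eta>0$ there is a network width, independent of $j$, with the following property. If each loss (18) is minimized to within $\eta$ over tanh networks of that width, then

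$$\sup_j\ \sup_{z\in J_j}\|U_j(z)-Q(z)\|^2\le C\eta,$$

with $C$ independent of $\eta$. Thus any fixed accuracy is reached up to distance $Z$ with $O(Z)$ parameters.

*Proof.* The restrictions of $(Q,Q_{tt})$ to the segments, translated to $J_0$, form a precompact set in $C^2\times C^1$. Tanh networks with one hidden layer are dense in $C^m$ on compact sets [19, Theorem 4.1]. Hence a single width provides, for every $j$, a pair $(\tilde U,\tilde W)$ with

$$\|\tilde U(jh)-Q(jh)\|^2+\int_{J_j}\tilde\rho\le\eta.$$

Let $E_j=\|U_{j-1}(jh)-Q(jh)\|^2$, so that $E_0=0$. Comparison with $(\tilde U,\tilde W)$ gives $\mathrm{Loss}^{(j)}\le2\kappa E_j+2\eta$. Consequently

$$\|U_j(jh)-Q(jh)\|^2\le6E_j+4\eta/\kappa,\qquad\int_{J_j}\rho\le2\kappa E_j+2\eta.$$

Suppose $E_j\le12C_1\eta$. For small $\eta$, Lemma 3 applies and gives

$$E_{j+1}\le\Big(\frac6{16}+2\kappa C_1\Big)E_j+\Big(\frac1{4\kappa}+2C_1\Big)\eta=\frac12E_j+6C_1\eta\le12C_1\eta.$$

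Induction and Lemma 1 complete the proof. ∎

## 4. Discussion and analysis

We now compare the TCPINN with the networks of [3] in case F. In the SCPINN of order $k=1$ or $2$, subnet-2 outputs $V\approx\partial_t^kQ$. Up to weights, the loss in integral form is

$$\begin{aligned}\mathrm{Loss}_k={}&\|e(0)\|^2+\|(V-\partial_t^kQ)(0)\|^2+\int_0^Z\sum_{t=0,L}\big(|e|^2+|V-\partial_t^kQ|^2\big)dz\\&+\int_0^Z\big(\|\mathcal LU+\mathcal N(U)\|^2+\|V-\partial_t^kU\|^2\big)dz.\end{aligned}\tag{19}$$

The PINN loss omits the terms containing $V$, so both theorems below also hold for the PINN. It suffices to construct smooth functions $U$ and take $V=\partial_t^kU$, since these can be approximated in $C^3$ by tanh networks [19].

**Theorem 3.** In case F, let $Q$ be any smooth solution, and let $k\in\{1,2\}$, $Z>0$ and $e_*>0$. There is a sequence of networks with $\mathrm{Loss}_k\to0$ and $\|U(Z)-Q(Z)\|\to e_*$.

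*Proof.* Let $\mathcal E$ be the space of finite linear combinations of $x^je^{my+rx}$, with integers $j\ge0$, $m\ge1$ and $\mathrm{Re}\,r>0$. It is closed under products, conjugation and differentiation, and its elements decay exponentially on $x,y\le0$.

The operator $\Lambda=\partial_y+\partial_x^3$ maps $\mathcal E$ onto itself, because $m+(r+\partial_x)^3$ is surjective on polynomials. With $\zeta=e^{i\pi/3}$, the functions $\exp(my+m^{1/3}\zeta x)$ lie in the kernel of $\Lambda$. Subtracting suitable multiples of them, we can solve $\Lambda v=F$ for any $F\in\mathcal E$ with the side condition $\partial_x^kv(y,0)=0$.

Take

$$v_0=c_*e^y\big(\zeta^{-k}e^{\zeta x}-\bar\zeta^{-k}e^{\bar\zeta x}\big),$$

with $c_*$ chosen so that $\|v_0(0,\cdot)\|_{L^2(-\infty,0)}=e_*$. Then $\Lambda v_0=0$ and $\partial_x^kv_0(y,0)=0$. With $Q_*=Q(Z,L)$, solve under the same side condition

$$\Lambda v_1=i\lambda_1v_{0,xx}-\lambda_4(|v_0|^2v_0)_x-\lambda_5v_0(|v_0|^2)_x,$$

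$$\Lambda v_2=-\lambda_4(2Q_*|v_0|^2+\bar Q_*v_0^2)_x-\lambda_5\big[Q_*(|v_0|^2)_x+v_0(\bar Q_*v_0+Q_*\bar v_0)_x\big].$$

For large $N$, put $x=N(t-L)$, $y=N^3(z-Z)$ and

$$U=Q+N^{1/2}v_0+N^{-1/2}v_1+N^{-1}v_2.$$

The three equations cancel the terms of order $N^{7/2}$, $N^{5/2}$ and $N^2$ in $\mathcal LU+\mathcal N(U)$. What remains is $O(N^{3/2}e^{c(x+y)})$. Since $dz\,dt=N^{-4}dy\,dx$, the residual part of the loss is $O(N^{-1})$.

At $t=L$ we have $\partial_t^ke=0$ and $\int|e|^2dz=O(N^{-2})$. At $t=0$ and at $z=0$, all misfits are exponentially small. Finally, rescaling $t$ gives $\|e(Z)\|\to e_*$. ∎

Taking $W=U_{tt}$ in this example shows that neither derivative trace can be removed from (4). The error here is concentrated near one edge. The next example affects the whole pulse: a weak, rapidly oscillating wave crosses the window and rotates the phase of the soliton.

**Theorem 4.** In case F, let $\lambda_5$ be real and nonzero, let $Q$ be any smooth solution, and let $k\in\{1,2\}$. There are a smooth real function $\theta(z)$, equal to $\pi$ on $[Z/2,Z]$, and networks converging uniformly to $e^{i\theta}Q$, such that

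$$\limsup\mathrm{Loss}_k\le C\int_0^Z\sum_{t=0,L}\big(|Q|^2+|Q|^4+|\partial_t^kQ|^2\big)dz.\tag{20}$$

The constant $C$ depends only on the $\lambda_j$ and $Z$.

*Proof.* Choose a real $\varphi\in C_c^\infty(0,Z/2)$ with $|\lambda_5|\int\varphi^2=\pi$. Put $\theta=|\lambda_5|\int_0^z\varphi^2$ and $S=e^{i\theta}Q$. Then

$$\mathcal LS+\mathcal N(S)=i|\lambda_5|\varphi^2S.\tag{21}$$

For large $N$, let $\xi=N\,\mathrm{sgn}\,\lambda_5$, $\Omega=\xi^3-\lambda_1\xi^2$, $\Phi=\xi t+\Omega z$ and $A=N^{-1/2}\varphi(z)$. Define

$$\psi=A\Big(1+\frac\alpha\xi\Big)e^{i\Phi}+\frac{A\beta}{\xi}e^{-i\Phi}+\frac{(2\lambda_4+\lambda_5)A^2\bar S}{6\xi^2}e^{2i\Phi},$$

where $\alpha,\beta$ vanish at $t=0$ and solve

$$3\alpha_t=i(2\lambda_4+\lambda_5)|S|^2,\qquad3\beta_t-2i\lambda_1\beta=-i(\lambda_4+\lambda_5)S^2.$$

Up to uniform errors $O(N^{-1/2})$, direct differentiation gives

$$\mathcal L\psi=-3\xi A\alpha_te^{i\Phi}+\xi A(2i\lambda_1\beta-3\beta_t)e^{-i\Phi}-i\xi A^2(2\lambda_4+\lambda_5)\bar Se^{2i\Phi},$$

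$$\begin{aligned}\mathcal N(S+\psi)-\mathcal N(S)={}&i\xi A\big[(2\lambda_4+\lambda_5)|S|^2e^{i\Phi}-(\lambda_4+\lambda_5)S^2e^{-i\Phi}\big]\\&+i\xi A^2\big[(2\lambda_4+\lambda_5)\bar Se^{2i\Phi}-\lambda_5S\big].\end{aligned}$$

The oscillating terms cancel. The last term equals $-i|\lambda_5|\varphi^2S$ and cancels (21). So $S+\psi$ has residual $O(N^{-1/2})$.

It remains to hide $\psi$ at the edges. At $t_*\in\{0,L\}$,

$$\partial_t^k\psi=N^k\sum_\pm c_\pm(z)e^{\pm i\Omega z}+O(N^{-1}),$$

where $|c_\pm|\le N^{-1/2}(|\varphi|+o(1))$ and $c_\pm'=O(N^{-1/2})$. Each equation $r^3-i\lambda_1r^2\pm i\Omega=0$ has two roots with $|r|\sim N$ and $\mathrm{Re}\,r\sim+\frac{\sqrt3}2N$, $-\frac{\sqrt3}2N$ respectively. Let $r_\pm$ be the root for which $e^{r_\pm(t-t_*)}$ decays into $I$. Define $U$ by adding to $S+\psi$, at each edge, the layer

$$-\sum_\pm(N/r_\pm)^kc_\pm(z)\,e^{\pm i\Omega z+r_\pm(t-t_*)}.$$

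Then $U-S\to0$ uniformly, and $\partial_t^k(U-S)\to0$ uniformly on both edges. Also $U=Q$ near $z=0$. Hence the initial and boundary terms of (19) satisfy (20).

The operator $\mathcal L$ applied to a layer is $O(N^{-1/2})$. In $\mathcal N$, the terms that are linear in the derivative of a layer and otherwise contain only $S$ are bounded by

$$C|Q|^2N^{1/2}e^{-N|t-t_*|/2},$$

with $C$ depending only on the $\lambda_j$ and $\varphi$. Their squared norm is at most $C|Q(z,t_*)|^4+o(1)$. All other new terms are $O(N^{-1/2}+e^{-N|t-t_*|/2})$ and tend to zero in $L^2$. This proves (20). ∎

Theorem 4 applies to the soliton molecules of [3], for which $(\lambda_1,\dots,\lambda_5)=(0.5,1,0.1,0.6,-0.6)$. These pulses and their derivatives are $O(e^{-\nu|t|})$ on $0\le z\le Z$, for some $\nu>0$. On the centered window $(-L/2,L/2)$, there are therefore networks with $\mathrm{Loss}_k\le Ce^{-\nu L}$ that approximate $-Q$ over half of the fiber.

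Since the pulse energy is conserved, these networks have $L_2>100\%$ for large $L$. The error lies in the phase, so intensity plots would not reveal it. For the TCPINN, Theorem 1(b) gives $\sup_zE\le C(Z)L\cdot\mathrm{Loss}$ as soon as $\mathrm{Loss}\le c(Z)L^{-3}$. Table 1 summarizes the comparison.

**Table 1.** Guarantees in case F. The last column refers to the soliton molecules at fixed $Z$.

| Network | Edge data | Output error as the loss tends to 0 | Loss level that certifies $L_2<1$ |
|---|---|---|---|
| PINN | $Q$ | can be arbitrary | at most $Ce^{-\nu L}$, if one exists |
| SCPINN (1st-order) | $Q,\ Q_t$ | can be arbitrary | at most $Ce^{-\nu L}$, if one exists |
| SCPINN (2nd-order) | $Q,\ Q_{tt}$ | can be arbitrary | at most $Ce^{-\nu L}$, if one exists |
| TCPINN | $Q,\ Q_t,\ Q_{tt}$ | $O(\sqrt{\mathrm{Loss}})$, uniformly in $Z$ | $cL^{-3}$ suffices |

These results have the following limits.

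- Theorems 3 and 4 concern what a loss can certify. They do not contradict the particular training runs in [3], and we report no new computations.
- The theorems use integral losses, so a sampled loss must be supplemented by a quadrature bound. We do not prove that a given optimizer reaches a small loss.
- Uniformity in $Z$ relies on edge data along the whole fiber. The constants in Theorem 1(a) depend on $L$ and have not been optimized.
- The case $\lambda_3=0$ with SS or SFS present, and the case without any dispersion, are not covered.

## 5. Conclusion

We have given a two-subnet method for the HNLSE with a proved error bound. Below a fixed loss threshold, the TCPINN predicts bright solitons, dark solitons, soliton molecules and other bounded pulses with error $O(\sqrt{\mathrm{Loss}})$, independently of the network and of the distance. Training by segments preserves this accuracy with a number of parameters linear in the distance. With TOD, the losses of the PINN and of both SCPINNs can tend to zero while the output pulse remains wrong. In the worst case, the gain over the SCPINN is therefore larger than any fixed factor.
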